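# A short proof of the Martin–Zhao theorem on tiling tripartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Martin–Zhao bounds on the minimum degree that forces a $K_{h,h,h}$-factor in a balanced tripartite graph. The proof uses neither the Regularity Lemma, nor the Blow-up Lemma, nor any earlier tiling theorem. All extremal configurations and all residue classes are handled together, by assigning the vertices to six boxes using Hall's theorem.

## 1. Introduction

A tripartite graph is *balanced* if its three classes have the same size. A *tile* is a copy of $K_{h,h,h}$; it has $h$ vertices in each class. A *factor* is a set of disjoint tiles covering all vertices.

For $h\mid N$, let $f(N,h)$ be the least $f$ with the following property: a tripartite graph with classes of size $N$ has a factor whenever every vertex has at least $f$ neighbours in each other class.

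**Theorem 1.** *Fix $h\ge1$, and let $N=(6q+r)h$ be sufficiently large, where $0\le r<6$. Then*

$$
\begin{aligned}
&f(N,h)=\tfrac{2N}{3}+h-1 &&\text{if } r=0,\\
h\left\lceil \tfrac{2N}{3h}\right\rceil+h-2\le{}& f(N,h)\le h\left\lceil \tfrac{2N}{3h}\right\rceil+h-1 &&\text{if } r=1,2,4,5,\\
\tfrac{2N}{3}+h-1\le{}& f(N,h)\le \tfrac{2N}{3}+2h-1 &&\text{if } r=3.
\end{aligned}
$$

### Previous work

Theorem 1 is the main theorem of the 2008 preprint of Martin and Zhao [13]. Its published proof occupies two papers: the non-extremal case is in the journal version of [13], and the extremal case is in Hogenson, Martin and Zhao [4]. The case $h=1$ is due to Magyar and Martin [10]. I know of no other proof for general $h$, and of no better bounds.

That proof uses the Regularity and Blow-up Lemmas, the Erdős–Frankl–Rödl theorem, several lemmas from [10], and a bipartite tiling lemma of Zhao [16]. Its extremal case has five parts, and one auxiliary lemma has four further cases.

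For $h=1$, Han and Zhao [2] replaced regularity by absorption, while quoting the extremal case and the almost-covering lemma from [10]. They remarked that such a replacement seems difficult for more general tiles. Keevash and Mycroft [5] proved the exact result for cliques of every order. For general tiles, the theorems of Martin and Skokan [12] and of Martin, Mycroft and Skokan [11] have an $o(N)$ error term, so they do not give Theorem 1.

### What is new

We prove Theorem 1 in full, including $h=1$. The bounds are unchanged; the contribution is the proof.

* The extremal case analysis is replaced by one assignment problem. Every extremal graph has six natural *boxes*, and Hall's condition for distributing the vertices among them takes a few lines to check. The residue $r$ affects only the capacities of the boxes.
* One tiling criterion, proved directly, handles both the non-extremal graphs and the individual boxes.

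Several ingredients are known ideas, although we prove the forms we need. Absorption is due to Rödl, Ruciński and Szemerédi [15], and we follow Lo and Markström [9]. Connecting vertices by short chains of triangles comes from [2, 10], and ordering vertices by dual weights is as in [11, 12]. Lemma 2 uses an iteration in the spirit of Komlós [6]; see [3, 7, 8] for related passages from fractional tilings or dense subgraphs to almost perfect tilings. The use of stars and the lower-bound constructions come from [4, 13, 16].

## 2. Tools and conventions

Besides Hall's theorem, we use three standard facts.

**Supersaturation** (Erdős [1]; it follows from $k$ applications of convexity). Fix $c>0$ and positive integers $\ell_1,\dots,\ell_k$. There is $c'>0$ such that the following holds for large $m$. If $|X_i|\le m$ and $E\subseteq X_1\times\dots\times X_k$ has at least $cm^k$ elements, then there are at least $c'm^{\ell_1+\dots+\ell_k}$ choices of pairwise disjoint sets $Y_i\subseteq X_i$ with $|Y_i|=\ell_i$ and $Y_1\times\dots\times Y_k\subseteq E$.

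**Linear programming duality.** In a finite hypergraph, the minimum weight of a fractional vertex cover equals the maximum weight of a fractional matching. Some maximum fractional matching (a basic solution) has no more edges of nonzero weight than there are vertices.

**Bounded differences** [14]. If $F$ is a function of $n$ independent variables, each of which can change $F$ by at most $b$, then $\Pr(|F-\mathbb EF|\ge\lambda b)\le2e^{-2\lambda^2/n}$.

Put
$$t=2qh\ \text{ if } r\le3,\qquad t=(2q+1)h\ \text{ if } r\ge4.$$
Each upper bound in Theorem 1 equals $N-t+h-1$. So we consider a graph $G$ with classes $V_1,V_2,V_3$ of size $N$ in which

$$\text{each vertex has at most } t-h+1\le N/3 \text{ non-neighbours in each other class.}\tag{1}$$

Suppose, for a contradiction, that there is a sequence of such graphs without factors, with $N\to\infty$. All graphs and sets in Sections 3–5 are members of sequences, and we pass to subsequences when convenient. Asymptotic estimates are uniform over the vertices concerned.

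We write $a\lesssim b$ for $a\le b+o(N)$, and $a\approx b$ for $a=b+o(N)$. "Almost all" means all but $o(N)$. Two sets are *almost complete* to each other if there are $o(N^2)$ non-edges between them. The neighbourhood of $v$ is $\Gamma(v)$, and $\deg(v,X)=|\Gamma(v)\cap X|$.

A *hole* is a pair $X\subseteq V_i$, $Y\subseteq V_j$, with $i\ne j$, such that $|X|,|Y|\gtrsim N/3$ and $e(X,Y)=o(N^2)$. By (1), there are at most $|X|N/3$ non-edges between $X$ and $V_j$. Hence every hole satisfies

$$|Y|\approx N/3,\quad\text{and } X \text{ is almost complete to } V_j\setminus Y,\tag{2}$$

and likewise with $X$ and $Y$ exchanged.

We call $G$ *extremal* if, along some subsequence, there are sets $A_i\subseteq V_i$ ($i=1,2,3$) any two of which form a hole.

## 3. A tiling criterion

In this section $H$ is a balanced tripartite graph with classes of size $m\to\infty$.

Given an ordering of each class, let $I_i(s)$ consist of the first $\lceil sm\rceil$ vertices of class $i$. Call $H$ *spacious* if for every small $\varepsilon>0$ there is $\beta>0$ such that, for all large $m$ and all orderings, there is a random point $(a_1,a_2,a_3)\in[0,1-\varepsilon]^3$ satisfying:

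* **(S1)** $\Pr(a_i\le s)\ge s$ for all $i$ and all $s\in[0,1]$.
* **(S2)** The three sets $I_i(a_i+\varepsilon)$ always span at least $\beta m^3$ triangles.

Our random points take finitely many values. For these, (S1) holds if $\Pr(a_i<s)=s$ for each value $s$ taken by $a_i$.

**Lemma 2.** *A spacious graph has disjoint tiles covering all but $o(m)$ vertices.*

*Proof.* Write $K(\ell)=K_{\ell,\ell,\ell}$. Let $\alpha_\ell$ be the lower limit, as $m\to\infty$, of the largest proportion of vertices covered by disjoint copies of $K(\ell)$. We show that $\alpha=\inf_\ell\alpha_\ell$ equals 1.

Fix $\varepsilon$ and the corresponding $\beta$. Fix $\ell$, and let $L$ be large in terms of $\ell$ and $\beta$. Cover a proportion at least $\alpha-o(1)$ of the vertices by disjoint copies of $K(L)$, and call their parts *clusters*. Divide the rest of each class into further clusters of size $L$, leaving out fewer than $L$ vertices. Call a triple of clusters *dense* if it spans at least $\beta L^3/2$ triangles.

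Take a minimum fractional cover of the dense triples, with weights in $[0,1]$ and total weight $\tau$. Give each vertex the weight of its cluster, or 0 if it was left out. At most $\beta m^3/2+O(m^2)$ triangles have total weight less than 1.

Order each class by increasing weight. Let $w_i(s)$ be the largest weight in $I_i(s)$, with $w_i(s)=1$ for $s>1$. By (S2), we always have $\sum_iw_i(a_i+\varepsilon)\ge1$. Taking expectations and using (S1) gives
$$1\le\sum_i\int_0^1w_i(s+\varepsilon)\,ds\le \frac{L\tau}{m}+3\varepsilon.$$
By duality, there is a fractional matching $g$ of dense triples with weight at least $(1-3\varepsilon)m/L$ and at most $3m/L$ nonzero values.

Put $\theta=\beta/12$. From each dense triple $e$ in turn, remove $\lfloor\theta g(e)L/\ell\rfloor$ disjoint copies of $K(\ell)$. No cluster loses more than $\theta L$ vertices. So every dense triple retains at least $\beta L^3/4$ triangles throughout, and supersaturation supplies the copies.

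What remains of each original $K(L)$ contains $\lfloor(1-\theta)L/\ell\rfloor$ further disjoint copies of $K(\ell)$. Counting both kinds of copies,
$$\alpha_\ell\ge\theta(1-3\varepsilon)+(1-\theta)\alpha-4\ell/L.$$
Let $L\to\infty$ and take the infimum over $\ell$. This gives $\alpha\ge1-3\varepsilon$, and $\varepsilon$ was arbitrary. ∎

Let $x,y$ lie in the same class. A *bowtie* joining them is a tuple $(z,u,v,u',v')$ such that $xuv$, $zuv$, $zu'v'$ and $yu'v'$ are triangles. Here $z$ lies in the class of $x$, while $u,u'$ lie in a fixed second class and $v,v'$ in the third. Repeated vertices are permitted.

**Proposition 3.** *Suppose that $h\mid m$ and that:*

* *(a) every two vertices in the same class are joined by $\Omega(m^5)$ bowties;*
* *(b) for some constant $\delta>0$, every balanced graph obtained from $H$ by deleting at most $\delta m$ vertices is spacious.*

*Then $H$ has a factor for large $m$.*

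*Proof.* Apply supersaturation to the bowties joining $x$ and $y$, with part sizes $2h-1,h,h,h,h$. This gives $\Omega(m^{6h-1})$ sets $C$ of size $6h-1$ such that both $C\cup\{x\}$ and $C\cup\{y\}$ have factors. Call these sets *connectors*. By (a), $H$ also has $\Omega(m^3)$ triangles, and hence $\Omega(m^{3h})$ tiles.

Let $R$ consist of $h$ vertices from each class. Choose a tile $T$ disjoint from $R$, and pair its vertices with those of $R$ within classes. Choose disjoint connectors for the $3h$ pairs, avoiding $R\cup T$. The union $S$ of $T$ and the connectors has size $b=18h^2$. It *absorbs* $R$, meaning that both $S$ and $S\cup R$ have factors. Counting the choices shows that a uniformly random $b$-set absorbs $R$ with probability at least some constant $c>0$.

Choose $k=\lfloor\rho m\rfloor$ independent random $b$-sets, where $\rho=\min\{\delta/b,\ c/(16b^2)\}$. With probability $1-o(1)$, every $R$ is absorbed by at least $ck/2$ of them. The expected number of intersecting pairs is at most $\rho b^2k\le ck/16$. So, by Markov's inequality, some such outcome has at most $ck/8$ intersecting pairs.

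Discard both members of each intersecting pair, and all sets without a factor. The remaining sets are disjoint and cover at most $\delta m$ vertices. Every $R$ is absorbed by at least $ck/4$ of them.

By (b) and Lemma 2, we can tile all but $o(m)$ of the other vertices. Split the uncovered vertices into sets $R$, and absorb each into a different chosen set. ∎

## 4. The non-extremal case

Assume that $G$ is not extremal.

**Lemma 4.** *There is $\gamma>0$ such that the following hold for large $N$.*

1. *Any sets $U_i\subseteq V_i$ ($i=1,2,3$) of size at least $(1/3-\gamma)N$ span at least $\gamma N^2$ edges.*
2. *Any sets $U_i\subseteq V_i$ ($i=1,2,3$) of size at least $(2/3-\gamma)N$ span at least $\gamma N^3$ triangles.*
3. *Any two vertices in the same class are joined by at least $\gamma N^5$ bowties.*

*Proof.* If one of the assertions fails for every $\gamma$, it fails along a subsequence with $\gamma\to0$. For the first assertion, this says exactly that $G$ is extremal.

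For the other two, say that a vertex *avoids* a set if it has at most $\xi N$ neighbours there, where $\xi\to0$ sufficiently slowly. By (2), a set of size $\gtrsim N/3$ is avoided by $\lesssim N/3$ vertices of any other class.

*Second assertion.* Suppose that $|U_i|\gtrsim2N/3$ and that the $U_i$ span $o(N^3)$ triangles. Some $x\in U_1$ lies in $o(N^2)$ of these, so the sets $Z_i=\Gamma(x)\cap U_i$ ($i=2,3$) form a hole. By (2), the sets $X_i=U_i\setminus Z_i$ have size $\gtrsim N/3$, and $Z_2$ is almost complete to $X_3$. Therefore
$$\sum_{z\in U_1}\deg(z,Z_2)\deg(z,X_3)=o(N^3).$$
So almost every $z\in U_1$ avoids $Z_2$ or $X_3$. Hence the set $Z_1$ of vertices of $U_1$ avoiding $Z_2$ has size $\gtrsim N/3$.

By symmetry, almost every $z\in U_1$ avoids $Z_3$ or $X_2$. By (1), no vertex avoids both $Z_2$ and $X_2$. Thus almost all of $Z_1$ avoids $Z_3$, and $Z_1,Z_2,Z_3$ show that $G$ is extremal.

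*Third assertion.* Suppose that $x,y\in V_1$ are joined by $o(N^5)$ bowties. For $i=2,3$, let $Z_i=\Gamma(x)\cap\Gamma(y)\cap V_i$, so $|Z_i|\ge N/3$. Every edge lies in at least $N/3$ triangles. By convexity, there are therefore at least $N\,e(Z_2,Z_3)^2/9$ bowties, so $(Z_2,Z_3)$ is a hole.

The sets $X_i=(\Gamma(x)\cap V_i)\setminus Z_i$ and $Y_i=(\Gamma(y)\cap V_i)\setminus Z_i$ thus have size $\gtrsim N/3$. Counting bowties with $u,u'\in Z_2$, $v\in X_3$ and $v'\in Y_3$, and using (2), we get
$$\sum_{z\in V_1}\deg(z,Z_2)^2\deg(z,X_3)\deg(z,Y_3)=o(N^5).$$
So almost every $z\in V_1$ avoids $Z_2$, $X_3$ or $Y_3$. Hence the set $Z_1$ of vertices of $V_1$ avoiding $Z_2$ has size $\gtrsim N/3$. By symmetry, almost every $z\in V_1$ avoids $Z_3$, $X_2$ or $Y_2$. As before, almost all of $Z_1$ avoids $Z_3$, and $G$ is extremal. ∎

It remains to verify condition (b) of Proposition 3. Fix a small $\delta\le\gamma/9$ and put $d=1/3+\delta$. Delete at most $\delta N$ vertices, leaving classes of size $m$. Each vertex has at most $dm$ non-neighbours in each other class.

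Order the classes arbitrarily. By Lemma 4(1), two of the sets $I_i(d-9\delta)$ span at least $\gamma N^2/3$ edges; say these are the first two. Use the following random point.

| Values | Probability of each |
|---|---|
| $(d,2d,0)$, $(2d,d,0)$ | $d/2$ |
| $(0,2d,d)$, $(2d,0,d)$ | $(d-6\delta)/2$ |
| $(0,d,2d)$, $(d,0,2d)$ | $(d-12\delta)/2$ |
| $(d-9\delta,\ d-9\delta,\ 2d)$ | $9\delta$ |
| $(2d-6\delta,\ 2d-6\delta,\ 2d-6\delta)$ | $6\delta$ |

The probabilities sum to $3d-3\delta=1$, and $\Pr(a_i<s)=s$ for each value $s$ of $a_i$. This gives (S1).

For (S2), the first three rows give at least $(\varepsilon m)^3$ triangles by choosing vertices greedily. In the fourth row, each of $\gamma N^2/3$ edges extends to at least $\varepsilon m$ triangles. The last row is covered by Lemma 4(2).

By Proposition 3, $G$ has a factor, a contradiction.

## 5. The extremal case

Now suppose that any two of $A_1,A_2,A_3$ form a hole, and put $B_i=V_i\setminus A_i$.

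### Step 1. Six boxes

A *box* is a triple $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ of sets $\sigma_i\subseteq V_i$, called its *sides*. We define two boxes with *apex* 3 as follows.

* If some subsequence has a hole $(X,Y)$ with $X\subseteq B_1$ and $Y\subseteq B_2$, pass to it. Take the two *narrow* boxes $(X,\ B_2\setminus Y,\ A_3)$ and $(B_1\setminus X,\ Y,\ A_3)$.
* Otherwise take two *wide* boxes, both equal to $(B_1,B_2,A_3)$ but counted separately.

Define two boxes with apex 1 and two with apex 2 in the same way. The sides $B_i$ are *large*. All other sides have size $\approx N/3$ and are *small*.

We have made at most two bipartitions of each $B_i$. If they agree up to $o(N)$ vertices, alter one so that they agree exactly. After passing to a subsequence, distinct small sides then differ in $\Omega(N)$ vertices.

Fix a sufficiently small constant $\eta>0$. A vertex $v$ *misses* a side $Y$ in another class if $\deg(v,Y)<\eta N$. We have:

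* **(B1)** A small side of a box is almost complete to the other two sides of that box.
* **(B2)** A set is a small side of at most two boxes, and two boxes share at most one small side.
* **(B3)** A vertex misses no large side, and at most one small side in each class.

Here (B1) follows from (2), and (B3) from (1). For (B2), two boxes with apex $i$ have only $A_i$ as a common small side, while boxes with different apexes $i,j$ have disjoint sides in both $V_i$ and $V_j$.

The *type* of a vertex records which sides contain it and which sides it misses. There are boundedly many types, and we may assume that each has either $o(N)$ or $\Omega(N)$ vertices. By (B1) and (B3), we can declare almost all vertices *typical*, so that every typical vertex $y$ has these properties:

* Its type has $\Omega(N)$ vertices.
* If $y\in\sigma_i$, then $y$ misses no side of $\sigma$.
* If $y\in\sigma_i$ and $\sigma_i$ is small, then $y$ has $o(N)$ non-neighbours in the other sides of $\sigma$.

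### Step 2. Stars

This is the only step that uses the exact bound $t-h+1$. For a small side $Y$ outside $V_i$, let $M_i(Y)$ be the set of vertices of $V_i$ that miss $Y$.

**Lemma 5.** *For each pair $(i,Y)$ with $|M_i(Y)|>t$, we can choose $|M_i(Y)|-t$ stars $K_{1,h}$ with centres in $M_i(Y)$ and typical leaves in $Y$, so that all the chosen stars are vertex-disjoint.*

*Proof.* There are at most 36 pairs. Treat them in increasing order of $s=|M_i(Y)|-t$, choosing the stars one at a time.

Consider the current pair, and write $M=M_i(Y)$. By (1), each vertex of $Y$ has at least $s+h-1$ neighbours in $M$. Thus $s|Y|\le e(M,Y)\le\eta N^2$, and so $s\le4\eta N$.

By our choice of order, at most $72hs$ vertices have been used. Let $M'$ be the set of unused vertices of $M$, and $Y'$ the set of unused typical vertices of $Y$. Then
$$e(M',Y')\ge(s+h-1)|Y'|-72hs\cdot\eta N\ge h\bigl(|Y'|-72h\eta N\bigr).$$
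We have $|Y'|\gtrsim N/3-288h\eta N$ and $|M'|\le N/3+4\eta N$. So $e(M',Y')>(h-1)|M'|$ when $\eta$ is small, which gives another star. ∎

Say that a side $Y$ *blocks* $v$ if $v$ misses $Y$ and is not the centre of a star chosen for $Y$. Then

$$\text{each side blocks at most } t \text{ vertices of each class.}\tag{3}$$

A vertex is *allowed* in a box if no side of that box blocks it. It need not belong to a side of the box.

### Step 3. Hall's theorem

**Lemma 6.** *There are numbers $n_\sigma\in\{qh,(q+1)h\}$ and an assignment of each vertex to a box in which it is allowed, such that each box $\sigma$ receives exactly $n_\sigma$ vertices from each class.*

*Proof.* For a set $J$ of boxes, let $U_i(J)$ be the set of vertices of $V_i$ that are allowed in no box outside $J$. We claim that
$$
|U_i(J)|\le
\begin{cases}
0&\text{if }|J|\le1,\\
t&\text{if }|J|\le3,\\
2t&\text{if }|J|\le5.
\end{cases}\tag{4}
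$$
By (B2) and (B3), a vertex is blocked by at most two sides, and hence from at most four boxes. This gives the first bound. The third follows by applying (3) to any one box outside $J$.

For the second, let $\{i,j,k\}=\{1,2,3\}$ and suppose that $v\in U_i(J)$. At least three boxes lie outside $J$, and at most two sides block $v$. So two boxes $\sigma,\sigma'\notin J$ share a small side, say $Y\subseteq V_j$. Any vertex of $U_i(J)$ not blocked by $Y$ would miss both $\sigma_k$ and $\sigma'_k$. By (B3), these would be the same small side, contrary to (B2). Thus $Y$ blocks all of $U_i(J)$, and (3) applies.

Give $r$ boxes capacity $n_\sigma=(q+1)h$ and the others capacity $qh$. The capacities sum to $N$. Any four sum to at least $2t$, and any three to at least $t$. Any two also sum to at least $t$, except for the two smaller capacities when $r=4$.

In that case, note that the 15 sets $U_1(J)\cup U_2(J)\cup U_3(J)$ with $|J|=2$ are disjoint, by the first bound in (4). One of them therefore has size at most $N/5\le2qh$. Give the two smaller capacities to that pair $J$.

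Now $|U_i(J)|\le\sum_{\sigma\in J}n_\sigma$ for all $i$ and $J$. This is Hall's condition for matching $V_i$ to a set containing $n_\sigma$ copies of each box $\sigma$. ∎

Fix these capacities, and call an assignment as in Lemma 6 *valid*.

### Step 4. Making the assignment nearly random

Define a random assignment $\psi$ as follows. Independently, send each $v\in V_i$ to a box $\sigma$ with $v\in\sigma_i$. Such a box has probability $1/2$ if $\sigma_i$ is small and $1/4$ if it is large; these probabilities sum to 1. Let $R_{\sigma,i}$ be the set of vertices of $V_i$ sent to $\sigma$.

By bounded differences with $\lambda=N^{2/3}$, we can fix $\psi$ with the following property.

* **(R)** Whenever each of $S,S'$ is a type, a vertex neighbourhood or the complement of a vertex neighbourhood, $|S\cap R_{\sigma,i}|$ is within $o(N)$ of its expectation, and $e(S\cap R_{\sigma,i},S'\cap R_{\sigma,j})$ is within $o(N^2)$ of its expectation.

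In particular, $|R_{\sigma,i}|\approx N/6\approx n_\sigma$.

Choose a valid assignment $\phi$ that differs from $\psi$ on as few vertices as possible. For a fixed class, draw an arc from $\psi(v)$ to $\phi(v)$ for each typical $v$ with $\psi(v)\ne\phi(v)$. There is no directed cycle, since returning the corresponding vertices to their $\psi$-boxes would preserve validity. At each box the indegree and outdegree differ by $o(N)$. So the arcs decompose into $o(N)$ paths, each of length at most five. Hence $\phi$ and $\psi$ differ on only $o(N)$ vertices.

### Step 5. Extending the stars to tiles

Call a star *active* if its centre $v$ misses a side of $\phi(v)$. As $v$ is allowed in $\phi(v)$, this must be the side for which the star was chosen. Such a centre is atypical or has $\phi(v)\ne\psi(v)$, so there are $o(N)$ active stars.

We first bring each leaf $y$ of an active star into the box $\sigma$ of its centre. Since $y$ is typical and lies in a side of $\sigma$, there are $\Omega(N)$ vertices of its type assigned to $\sigma$. Exchange $y$ with one that is in no active star. The vertex $y$ misses no side of either box involved, because it is typical and is not a centre. The same therefore holds for the other vertex. So the assignment remains valid, and no new star becomes active.

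Now consider an active star in $\sigma$, with centre $v\in V_i$ and leaves in the small side $\sigma_j$. The centre does not miss the third side $\sigma_k$. Hence there are $\Omega(N^2)$ edges between $\sigma_i$ and $\Gamma(v)\cap\sigma_k$, by (B1) if $\sigma_i$ is small and by (1) if it is large. By (R), $\Omega(N^2)$ of these edges have both ends assigned to $\sigma$.

This remains true after excluding the $o(N)$ non-neighbours of the leaves in $\sigma_i\cup\sigma_k$, and any further $o(N)$ vertices. By supersaturation, the remaining edges contain a $K_{h,h}$. Replacing one of its vertices in $V_i$ by $v$, and adding the leaves, gives a tile.

In this way, greedily extend all active stars to disjoint tiles within their boxes. Remove these tiles.

### Step 6. Tiling each box

Fix a box $\sigma$, say with apex 3, and let $H$ be induced by its remaining assigned vertices. Its classes $H_1,H_2,H_3$ have a common size $m\approx N/6$ divisible by $h$. Each $H_i$ differs from $R_{\sigma,i}$ in $o(N)$ vertices, and no vertex of $H$ misses a side of $\sigma$. We claim:

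* **(P1)** $H_3$ is almost complete to $H_1$ and $H_2$, and every vertex of $H$ has $\Omega(m)$ neighbours in each other class.
* **(P2)** If $\sigma$ is narrow, $H_1$ is almost complete to $H_2$. If $\sigma$ is wide and $i\in\{1,2\}$, every vertex of $H$ outside $H_i$ has $\gtrsim m/2$ neighbours in $H_i$.
* **(P3)** For some constant $\gamma>0$, any $X\subseteq H_1$ and $Y\subseteq H_2$ of size at least $(1/2-\gamma)m$ satisfy $e(X,Y)\ge\gamma m^2$.

Properties (P1) and (P2) follow from (B1), (1) and (R). Property (P3) is immediate for a narrow box.

If (P3) fails for a wide box, some subsequence has $|X|,|Y|\gtrsim m/2$ and $e(X,Y)=o(m^2)$. Choose $x\in X$ and $y\in Y$ with $\deg(x,Y)=o(m)$ and $\deg(y,X)=o(m)$. By (P2), $X$ and $Y$ agree with $H_1\setminus\Gamma(y)$ and $H_2\setminus\Gamma(x)$ up to $o(m)$ vertices. By (R), the pair $(B_1\setminus\Gamma(y),\,B_2\setminus\Gamma(x))$ is then a hole. This contradicts the definition of a wide box.

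We now check the two conditions of Proposition 3.

*(a)* Every vertex of $H$ lies in $\Omega(m^2)$ triangles. If the other two classes are almost complete to each other, this follows from (P1). Otherwise it follows from (P2) and (P3).

Let $x,y\in H_i$. If $H_i$ is almost complete to both other classes, choose triangles $xuv$ and $yu'v'$ and any $z\in H_i$. All but $o(m^5)$ of these $\Omega(m^5)$ choices are bowties.

In the remaining case, $\sigma$ is wide and, say, $i=1$. By (P2) and (P3), more than $(1/2+\gamma)m$ vertices $z\in H_1$ have at least $\gamma m$ common neighbours with $x$ in $H_2$. The same holds for $y$. So there are at least $2\gamma^3m^3$ walks $x,u,z,u',y$ with $z\in H_1$ and $u,u'\in H_2$. Choose $v\in\Gamma(x)\cap H_3$ and $v'\in\Gamma(y)\cap H_3$. By (P1), there are $\Omega(m^5)$ choices in total, and all but $o(m^5)$ are bowties.

*(b)* Fix a small $\delta\le\gamma/2$. Delete at most $\delta m$ vertices, equally many from each class, and order the classes arbitrarily. Take the points
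$$(0,\tfrac12+\delta,0),\qquad(\tfrac12+\delta,0,0),\qquad(\tfrac12-\delta,\tfrac12-\delta,0)$$
with probabilities $\frac12-\delta$, $\frac12-\delta$ and $2\delta$. Then (S1) holds.

The sets $I_1(a_1+\varepsilon)$ and $I_2(a_2+\varepsilon)$ span $\Omega(m^2)$ edges, by (P2) for the first two points and by (P3) for the third. By (P1), these edges form $\Omega(m^3)$ triangles with $I_3(\varepsilon)$. This is (S2).

So $H$ has a factor. The six factors, together with the tiles from Step 5, form a factor of $G$. This contradiction proves the upper bounds in Theorem 1.

## 6. The lower bounds

We use the constructions of [4, 13], written in a single form. Write $N=(3p+\rho)h$ with $\rho\in\{0,1,2\}$, and put $T=ph$. Then $h\lceil 2N/(3h)\rceil=N-T$. Let
$$D=T-h+2\ \text{ if }\rho=0,\qquad D=T-h+3\ \text{ if }\rho>0.$$
It suffices to construct a graph without a factor in which each vertex has at most $D$ non-neighbours in each other class.

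Split each class into parts of sizes
$$s_1=T+\rho h-1,\qquad s_2=T,\qquad s_3=T+1.$$
The three $j$th parts form *column* $j$. Join every two vertices that lie in different classes and different columns.

Put $d_j=\max\{0,s_j-D\}\le3h$, and identify each part of column $j$ with $\mathbb Z_{s_j}$. Within this column, join $x$ in class $i$ to $x+2^a$ in class $i+1\pmod 3$, for $1\le a\le d_j$. The required degree condition holds.

For large $N$, a column contains no triangle, since $0<2^a+2^b+2^c<s_j$. It contains no 4-cycle between two classes, since $2^a+2^b$ determines the multiset $\{a,b\}$. So a tile meets column $j$ either within one class, or in a star with at most $\min\{h,d_j\}$ leaves, all in one class.

If $\rho=0$, then $d_3=h-1$. Each tile has at most $h$ vertices in column 3, so $3p$ tiles cannot cover its $3ph+3$ vertices.

If $\rho>0$, we claim that each tile meets column 3 in at most one class. For $h\le2$ this holds because $d_3=0$. For $h\ge3$ we have $d_2=h-3$ and $d_3=h-2$. A tile meeting column 3 in two classes has at most $h+1$, $h$ and $h-1$ vertices in columns 1, 2 and 3, respectively, so all three bounds are attained. But then columns 1 and 2 each contain a whole class of the tile, leaving only one class for column 3. This proves the claim.

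Covering column 3 therefore needs at least $3\lceil(T+1)/h\rceil=3p+3>N/h$ tiles, so there is no factor. This completes the proof of Theorem 1. ∎
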